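\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Hardness of Approximation and Tight LP Rounding\\ for the Gasoline and Slated Stock Size Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the gasoline problem, stations of given capacities are placed between the fixed road segments of a circular track, so that a car with the smallest possible tank can complete a lap. Newman, R\"oglin and Seif gave a 2-approximation for this problem. They also gave a 3-approximation for the slated stock size problem, in which both supplies and demands can be permuted.

We show that, unless P${}={}$NP, the gasoline problem has no polynomial-time approximation with a constant ratio below $4/3$, and the slated stock size problem has none with a constant ratio below $3/2$. Both bounds hold for polynomially bounded numbers.

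We also give a new rounding algorithm for the linear program of Newman et al. For $n$ stations, its additive error is at most $(1-1/n)(x_{\max}-x_{\min})$, which is best possible for every $n$.
\end{abstract}

\section{Introduction}

Consider a tank that is filled and drained by a sequence of jobs. The amounts are known in advance, and we have some freedom in arranging them. The tank must never overflow or run dry, and we would like it to be small.

More precisely, let a sequence of numbers with sum zero be given. Its \emph{value} is its largest prefix sum minus its smallest prefix sum. The \emph{level} after a prefix is the sum of that prefix minus the smallest prefix sum. All levels therefore lie between $0$ and the value, and the final level equals the initial one. We study two problems, both introduced by Newman, R\"oglin and Seif~\cite{NRS}, that ask for an arrangement of minimum value. We write $\OPT$ for this minimum.

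\subsection{The Gasoline Problem}

The first problem is an optimization version of a puzzle of Lov\'asz~\cite{Lov}.

\begin{definition}
An instance of the \emph{gasoline problem} consists of positive integers $x_1\ge\dots\ge x_n$ (the \emph{stations}) and $y_1,\dots,y_n$ (the \emph{roads}) with equal sums. We seek a permutation $\pi$ that minimizes the value of $x_{\pi(1)},-y_1,\dots,x_{\pi(n)},-y_n$.
\end{definition}

Let $\eta$ be the optimum of the linear program in which $\pi$ is replaced by a doubly stochastic matrix, and let $\mu_x=x_1$. Newman et al.\ find a permutation of value at most $\eta+\mu_x\le 2\,\OPT$. They prove that the problem is NP-hard, and ask how far the guarantee can be improved and whether there is a PTAS.

Our main result, proved in Section~\ref{sec:gas}, is that no constant ratio below $4/3$ is possible unless P${}={}$NP. In particular, the additive term $\mu_x$ is within a factor of three of the best achievable in polynomial time, whatever relaxation is used.

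The reduction builds stretches of track that can be driven in two ``lanes''. Modulo the capacity of a large station, the level lives on a circle of length one, and the two lanes are at distance at least $1/3$ on this circle. A tank of size less than $4/3$ does not allow us to change lanes. One lane oscillates over the remaining third of the circle, and following it uses up stations of particular sizes. The total number of large stations forces us to take this lane a prescribed number of times.

In Section~\ref{sec:round} we lower the guarantee $\eta+\mu_x$ to $\eta+(1-1/n)(x_1-x_n)$. This is the exact worst-case additive integrality gap of the linear program, and it gives the ratio $2-1/n$. We do not obtain a constant ratio below $2$.

\subsection{The Slated Stock Size Problem}

In the second problem, only the signs of the sequence are fixed.

\begin{definition}
An instance of the \emph{slated stock size problem} consists of multisets $X$ and $Y$ of positive integers (the \emph{jobs}) with equal sums, and a sequence of $|X|$ $x$-slots and $|Y|$ $y$-slots. We assign $X$ to the $x$-slots with positive sign and $Y$ to the $y$-slots with negative sign, so as to minimize the value.
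\end{definition}

A 3-approximation is given in~\cite{NRS}. In Section~\ref{sec:slated} we show that no constant ratio below $3/2$ is possible unless P${}={}$NP. Here the two lanes can use different numbers of large jobs. No oscillation is then needed, and the lanes can be kept at distance $1/2$.

\subsection{Related Work}

If the order of the jobs is entirely free, we obtain the stock size problem, for which Kellerer, Kotov, Rendl and Woeginger gave a $3/2$-approximation~\cite{KKRW}. For slots that alternate, Newman et al.\ gave a $1.79$-approximation~\cite{NRS}. Nikoleit, Anand, Naredla and R\"oglin~\cite{NANR} construct bad instances for an iterative rounding heuristic for a multidimensional gasoline problem. They list both a ratio below $2$ and a PTAS for the gasoline problem as open.

We borrow two ideas. The last step of our first reduction treats cliques as resources and then applies a Ramsey argument, as in the hardness proof of Chekuri and Khanna for vector scheduling~\cite{CK}. Our rounding algorithm repeatedly cuts out a window with a prescribed mean. This is the shadow construction of Beiglb\"ock and Juillet~\cite{BJ}, and it plays the role of the consecutiveness property in~\cite{NRS}. The analysis in~\cite{NRS} already gives $x_1-x_n$ in place of $\mu_x$, so what we add there is the sharp factor $1-1/n$ and a shorter proof.

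\section{Hardness of the Gasoline Problem}\label{sec:gas}

Fix an integer $K\ge10$, and let
\[
\eps=1/K,\qquad \delta=\eps/10,\qquad r=1/3-\eps .
\]
We are given sets $S_1,\dots,S_N$ with union $\{1,\dots,J\}$, and an integer $m\le N$. Let $d_j\ge1$ be the number of sets containing $j$. We construct an instance that has value at most $1+3\delta$ if $m$ of the sets are disjoint. Conversely, a solution of value at most $1+r$ will yield $m$ sets that cover no element more than $K$ times.

\subsection{Construction}

Let
\[
q=\frac{J+1}{\delta},\qquad h=\frac1{3q},\qquad W=12\sum_j d_j,\qquad T=2Wq,
\]
and let $\sigma_j=\delta/2+jh$ for $0\le j\le J$. Note that $\sigma_J+h\le\delta$.

A \emph{cell} with \emph{offset} $D\in[0,1]$ and \emph{base} $\sigma$ consists of two consecutive positions, followed by roads of lengths $D+\sigma/2$ and $1-D+\sigma/2$, respectively. The track is a concatenation of $N$ \emph{gadgets}, one for each set. A gadget is a sequence of cells in which the offset changes by $\pm h$ from one cell to the next. The gadget of $S_i$ has the following parts.
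\begin{enumerate}
\item[(i)] First come $q$ cells with base $\sigma_0$ and offsets $0,h,\dots,1/3-h$.
\item[(ii)] For each $j\in S_i$ there is a \emph{$j$-section} of $T$ cells with base $\sigma_j$. It consists of $W$ repetitions of an \emph{ascent}, with offsets $1/3,1/3+h,\dots,2/3-h$, followed by a \emph{descent}, with offsets $2/3,2/3-h,\dots,1/3+h$.
\item[(iii)] Last come $2q+1$ cells with base $\sigma_0$ and offsets $1/3,1/3+h,\dots,1$.
\end{enumerate}
Let $M$ be the total number of cells. There are $M-m$ \emph{large} stations of size $1$. There are also $M+m$ \emph{small} stations, all of size at most $\delta$:
\begin{itemize}
\item for each $j\ge1$, there are $T/2$ of size $\sigma_j+h$, another $T/2$ of size $\sigma_j-h$, and $(d_j-1)T$ of size $\sigma_j$;
\item there are $3qm$ of size $\sigma_0+h$, another $2m$ of size $\sigma_0/2$, and $(N-m)(3q+1)$ of size $\sigma_0$.
\end{itemize}
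Since $3qh=1$, the total size of the small stations exceeds the sum of the bases of all cells by exactly $m$. Hence the stations and the roads have equal sums. Multiplying by $12q$ turns all numbers into positive integers of polynomial magnitude. We work with the unscaled instance.

\subsection{From Disjoint Sets to a Small Tank}

\begin{lemma}\label{lem:yes}
If $m$ of the sets are pairwise disjoint, then $\OPT\le1+3\delta$.
\end{lemma}

\begin{proof}
Each gadget will begin and end with prefix sum $0$.

Consider the gadget of one of the $m$ disjoint sets. In a cell with base $\sigma$ and offset $D<1$, followed by a cell with offset $D'$, we place first a station of size $x=\sigma+D'-D$ and then a large station. If the cell begins with prefix sum $D$, the next four prefix sums are
\[
D+x,\qquad x-\sigma/2,\qquad 1+x-\sigma/2,\qquad D'.
\]
So every cell begins with a prefix sum equal to its offset. In the last cell we place two stations of size $\sigma_0/2$, which gives the prefix sums $1+\sigma_0/2,\ 0,\ \sigma_0/2,\ 0$.

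In each cell of the other gadgets, we place first a large station and then a small station $x$. If the cell begins with prefix sum $e$, the next four prefix sums are
\[
e+1,\qquad e+1-D-\sigma/2,\qquad e+1-D-\sigma/2+x,\qquad e+x-\sigma .
\]
We take $x=\sigma$, with one exception. If $j$ belongs to none of the $m$ sets, then in one $j$-section we use $\sigma_j+h$ and $\sigma_j-h$ alternately. Thus $e\in\{0,h\}$ throughout.

By disjointness, exactly one $j$-section uses the sizes $\sigma_j\pm h$, so we have used exactly the given stations. All prefix sums lie in $[-\delta,1+2\delta]$.
\end{proof}

\subsection{From a Small Tank to Nearly Disjoint Sets}

Now fix any permutation of value at most $1+r$. Let $\ell_b\in[0,1+r]$ be the level at the beginning of cell $b$, and let $\ell_{M+1}=\ell_1$. We isolate the contribution of the small stations by setting $\phi_1=\ell_1$ and
\[
\phi_{b+1}=\phi_b+(\text{total size of the small stations in cell $b$})-(\text{base of cell $b$}).
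\]
Then
\begin{equation}\label{eq:phi}
|\phi_{b+1}-\phi_b|\le2\delta\qquad\text{and}\qquad \phi_{M+1}=\phi_1+m .
\end{equation}
If cell $b$ contains $n_b$ small stations, then
\begin{equation}\label{eq:count}
\ell_{b+1}-\ell_b=(\phi_{b+1}-\phi_b)+(1-n_b).
\end{equation}
In particular, $\ell_b-\phi_b$ is always an integer. Let $I=[-2\delta,\,r+\delta]$, an interval of length $1/3-7\delta$. The next lemma identifies the two lanes.

\begin{lemma}\label{lem:lanes}
If cell $b$ has offset $D$, then $\phi_b\in\Z+I$ or $\phi_b\in\Z+D+I$.
\end{lemma}

\begin{proof}
It suffices to prove this for $\ell_b$. Let $\sigma$ be the base of the cell. If its first station is large, then $\ell_b\in[0,r]$. If its first station $x$ is small and its second is large, then the level $\ell_b+x-D-\sigma/2$ before the second station lies in $[0,r]$, so $\ell_b\in D+I$. If both stations are small, then $0\le\ell_{b+1}\le\ell_b+2\delta-1$, so $\ell_b\in1+I$.
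\end{proof}

The first cell $b$ of a gadget has offset $0$, so $\phi_b\in u+I$ for a unique integer $u$. We call $u$ the \emph{index} of the gadget. By~\eqref{eq:phi}, the number $\phi_{M+1}$ also lies in $\Z+I$. We use it to give an index to the end of the track, which we regard as the successor of the last gadget. A gadget is \emph{active} if its successor has a different index.

\begin{lemma}\label{lem:active}
Exactly $m$ gadgets are active. Over any run of consecutive cells within a section, $\phi$ changes by less than $1$ in absolute value. Over any ascent in an active gadget, $\phi$ increases by at least $7\delta$.
\end{lemma}

\begin{proof}
Let
\[
I^-=[-2\delta,\ 2/3+r+\delta],\qquad I^+=[1/3-2\delta,\ 1+r+\delta].
\]
By Lemma~\ref{lem:lanes}, we have $\phi_b\in\Z+I^-$ if the offset of cell $b$ is at most $2/3$, and $\phi_b\in\Z+I^+$ if it is at least $1/3$. Both intervals have length $1-7\delta$. By~\eqref{eq:phi}, $\phi$ cannot move in one step between two different integer translates of $I^-$. The same holds for $I^+$ and for $I$.

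Consider a gadget with index $u$. Up to and including the first cell of part~(iii), all offsets are at most $2/3$, so $\phi$ stays in $u+I^-$. This proves the second claim.

From the first cell with offset $1/3$ onwards, all offsets are at least $1/3$, so $\phi$ stays in a single translate of $I^+$. This translate meets $u+I^-$, so it is $u-1+I^+$ or $u+I^+$. The last cell has offset $1$, so there $\phi$ lies in $\Z+I$. The only integer translate of $I$ that meets $I^+$ is $1+I$. Hence the successor has index $u$ in the first case and $u+1$ in the second. By~\eqref{eq:phi}, the index rises by $m$ in total, which proves the first claim.

In an active gadget, at the beginning and at the end of an ascent, $\phi$ lies in $u+(I^-\cap I^+)$. This set is disjoint from $\Z+I$, so by Lemma~\ref{lem:lanes} we have $\phi\in\Z+D+I$ for the current offset $D$. Since $D+I\subseteq I^-$, in fact $\phi\in u+D+I$. Thus $\phi$ moves from $u+1/3+I$ to $u+2/3+I$, which is an increase of at least $1/3-|I|=7\delta$.
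\end{proof}

An ascent in a $j$-section of an active gadget therefore needs small stations that are larger than $\sigma_j$. Almost all of the surplus above $\sigma_j$ is needed by the sections with a larger base, and this limits the number of such ascents.

\begin{lemma}\label{lem:no}
Every element belongs to at most $K$ of the sets whose gadgets are active.
\end{lemma}

\begin{proof}
Suppose that $j$ belongs to $k$ such sets. Let $H$ be the sum of $\max\{x-\sigma_j,0\}$ over all small stations $x$. From the list of stations and $Th/2=W/3$, we get
\begin{equation}\label{eq:supply}
H=\frac W3+\sum_{j'>j}d_{j'}T(\sigma_{j'}-\sigma_j).
\end{equation}

Let $R$ be a run of consecutive cells in a $j'$-section, and let $\Delta$ be the change of $\phi$ over $R$. We have $|\Delta|<1$, and the level changes by at most $4/3$. By~\eqref{eq:count}, the number of small stations in $R$ differs from the number $|R|$ of cells by at most $2$. Their total size is $\Delta+|R|\sigma_{j'}$. Hence
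\[
\sum_{x\text{ small, in }R}(x-\sigma_j)\ \ge\ \Delta+|R|(\sigma_{j'}-\sigma_j)-2\delta .
\]
By Lemma~\ref{lem:active}, each of the $kW$ ascents in the active $j$-sections contributes at least $5\delta=\eps/2$ to $H$. Each $j'$-section with $j'>j$ contributes at least $T(\sigma_{j'}-\sigma_j)-2$. These runs are disjoint, so a comparison with~\eqref{eq:supply} gives
\[
\frac{kW\eps}2\ \le\ \frac W3+2\sum_{j'}d_{j'}\ =\ \frac W2 .
\]
Therefore $k\le1/\eps=K$.
\end{proof}

\subsection{A Lower Bound of $4/3$}

We use the following theorem of Zuckerman~\cite{Zuc}, which derandomizes a result of H\aa stad. For every $\gamma>0$, it is NP-hard to approximate the maximum clique, or equivalently the maximum independent set, of an $N$-vertex graph within a factor of $N^{1-\gamma}$. We also need a standard Ramsey bound.

\begin{lemma}\label{lem:ramsey}
Let $a,k\ge1$ be integers. In a graph with at least $a^k$ vertices and no clique of size $k+1$, an independent set of size $a$ can be found in polynomial time.
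\end{lemma}

\begin{proof}
For $k=1$ the graph has no edges. For $k>1$, if some vertex has at least $a^{k-1}$ neighbors, we recurse on its neighborhood. Otherwise the greedy algorithm deletes at most $a^{k-1}$ vertices for each vertex that it picks.
\end{proof}

\begin{theorem}\label{thm:gas}
Unless {\rm P${}={}$NP}, there is no polynomial-time $\rho$-approximation for the gasoline problem for any constant $\rho<4/3$. This holds even if all numbers are polynomially bounded.
\end{theorem}

\begin{proof}
Suppose that such an algorithm exists, and choose $K$ so large that $\rho(1+3\delta)\le1+r$. Let $G$ be a graph with $N$ vertices and independence number $\alpha$. The elements are the cliques of size $K+1$ in $G$, and for each vertex $v$, the set $S_v$ consists of the cliques that contain $v$. Since $K$ is a constant, this set system has polynomial size. We run the algorithm on our instance for each $m\in\{1,\dots,N\}$.

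Nonadjacent vertices have disjoint sets. So for $m=\alpha$, Lemma~\ref{lem:yes} shows that the algorithm returns a solution of value at most $1+r$. By Lemmas~\ref{lem:active} and~\ref{lem:no}, the active gadgets correspond to $\alpha$ vertices that contain no clique of size $K+1$. Lemma~\ref{lem:ramsey} then yields an independent set of size $\lfloor\alpha^{1/K}\rfloor\ge\alpha^{1/K}/2$. This approximates the maximum independent set within a factor of $2N^{1-1/K}$, which is at most $N^{1-1/(2K)}$ for large $N$. By Zuckerman's theorem, P${}={}$NP.
\end{proof}

Since $\mu_x\le\OPT$, the theorem also excludes the guarantee $\OPT+c\mu_x$ for every constant $c<1/3$.

\section{Hardness of the Slated Stock Size Problem}\label{sec:slated}

We reduce from positive 1-in-3 SAT, which is NP-complete~\cite{Sch}. We are given $V$ variables and $C$ clauses, each consisting of three variables. The question is whether some assignment makes exactly one variable in each clause true. We may assume that every variable occurs in a clause.

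\subsection{Construction}

The parameters in this section are independent of those in Section~\ref{sec:gas}. Fix an integer $K\ge10$, and let $\eps=1/K$ and $r=1/2-\eps$. Let
\[
G=4C,\quad p=\max\{G,10K\},\quad \gamma=\frac1{2p},\quad \delta=2\gamma,\quad L=2p(2p+1),\quad T=14GL .
\]
Note that $\delta\le\eps/10$. A \emph{large} job, in $X$ or in $Y$, has size $1+\gamma$. A \emph{small} $y$-job has size $\gamma$. A small $x$-job has size $\gamma+\xi$, where $\xi\in[0,\gamma/(2p)]$ is its \emph{excess}.

\paragraph{Slots.}
We write $+$ and $-$ for a single $x$-slot and a single $y$-slot. We write $\uparrow$ and $\downarrow$ for a run of $p$ $x$-slots and a run of $p$ $y$-slots. There are two types of \emph{modules},
\[
A=(\uparrow,\downarrow,+,\downarrow,\uparrow,-)\qquad\text{and}\qquad B=(\uparrow,-,\uparrow,\downarrow,+,\downarrow).
\]
Each has $2p+1$ slots of each sign. A module can be \emph{padded} by appending one more $y$-slot.

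There are $G$ \emph{groups}. Clause $i$ owns the groups $4i-3,\dots,4i$, which have types $A,B,B,A$ in this order. Group $g$ has three \emph{sections}, one for each variable of its clause. Let $\rho_g=(p+g)/(2p)\in[1/2,1]$. A section of group $g$ consists of $T$ modules of the type of the group. The $s$-th of them is padded if and only if $\lfloor s\rho_g\rfloor>\lfloor(s-1)\rho_g\rfloor$, so exactly $T\rho_g$ modules are padded.

A \emph{ramp} consists of $L$ copies of $(+,-)$. The \emph{block} of a variable consists of a ramp, all sections of that variable in any order, a second ramp, and a run $\downarrow$. The slot sequence is the concatenation of the $V$ blocks.

\paragraph{Jobs.}
Let $c_g=1$ if group $g$ has type $A$, and $c_g=2$ otherwise. Let
\[
\alpha_g=\frac{\gamma\rho_g}{2p+1},\qquad \beta_g=\frac{\gamma\rho_g}{2p}.
\]
Since $p+g\le2p$, we have
\begin{equation}\label{eq:order}
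\frac1{2L}\le\alpha_1\le\beta_1\le\alpha_2\le\beta_2\le\dots\le\beta_G\le\frac{\gamma}{2p}.
\end{equation}
For each group $g$, the multiset $X$ contains $c_gT$ large jobs, $2p\,c_gT$ small jobs of excess $\beta_g$, and $(2p+1)(3-c_g)T$ small jobs of excess $\alpha_g$. For the ramps, it contains $VL$ small jobs of excess $1/(2L)$ and $VL$ of excess $0$. The multiset $Y$ contains as many large jobs as $X$ does, and one small job for each remaining $y$-slot.

The jobs of group $g$ have total excess $3T\gamma\rho_g$, which matches its padding. The ramp jobs have total excess $V/2$, which matches the final runs of the blocks. So $X$ and $Y$ have equal sums. All sizes become integers of polynomial magnitude when multiplied by $(2p)^3(2p+1)$.

\subsection{A Lower Bound of $3/2$}

\begin{lemma}\label{lem:syes}
If some assignment makes exactly one variable in each clause true, then $\OPT\le1+3\delta$.
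\end{lemma}

\begin{proof}
We fill a module in one of two ways. In a \emph{busy} module, the two single slots $+$ and $-$ receive large jobs and all other slots receive small jobs. In an \emph{idle} module, all jobs are small. Count each run as $\pm1/2$, each large job as $\pm1$, and everything else as $0$. The prefix sums after the six parts of a module are then as follows.
\[
\begin{array}{l|c|cccccc}
 &\text{start}&&&&&&\\\hline
A\text{, busy}&0&1/2&0&1&1/2&1&0\\
B\text{, idle}&0&1/2&1/2&1&1/2&1/2&0\\
A\text{, idle}&1/2&1&1/2&1/2&0&1/2&1/2\\
B\text{, busy}&1/2&1&0&1/2&0&1&1/2
\end{array}
\]
For a true variable, we use excess $0$ in the first ramp and excess $1/(2L)$ in the second, and we follow the first two rows. For a false variable, we exchange the ramps and follow the last two rows. In group $g$, the small $x$-jobs have excess $\beta_g$ in busy modules and $\alpha_g$ in idle ones. Exactly $c_g$ sections of the group are busy, so we use exactly the given jobs.

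Each module of group $g$ receives total excess $\gamma\rho_g\le\gamma$. After $s$ modules of a section, the true prefix sum therefore exceeds the tabulated one by $\gamma(s\rho_g-\lfloor s\rho_g\rfloor)\in[0,\gamma)$, which vanishes for $s=T$. Inside a module, the difference lies in $[-2\gamma,3\gamma]$. Every block begins and ends with prefix sum $0$. Hence all prefix sums lie in $[-2\gamma,1+3\gamma]$.
\end{proof}

For the converse, fix a solution of value at most $1+r$. We call a module \emph{low} if it begins at a level in $[0,r+\delta]$, and \emph{high} if it begins at a level in $[1/2-2\delta,1-\eps]$. These two intervals are at distance $\eps-3\delta>\delta$.

\begin{lemma}\label{lem:slanes}
The modules of a block are all low or all high. Every low $A$-module and every high $B$-module contains a large $x$-job. The small $x$-jobs in a section of group $g$ have total excess at least $T\gamma\rho_g-2$.
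\end{lemma}

\begin{proof}
A run that contains a large job changes the level by at least $3/2$, so all runs contain only small jobs. A run $\uparrow$ must begin at level at most $1/2+r=1-\eps$, and a run $\downarrow$ must begin at level at least $1/2$. The total excess in a module is at most $(2p+1)\gamma/(2p)\le\delta$. Let $\ell$ be the level at the beginning of a module. Both types begin with $\uparrow$, so $\ell\le1-\eps$.

Consider type $A$. The level before the slot $+$ lies in $[\ell,\ell+\delta]$. If this slot holds a large job, then $\ell\le r$ and the module is low. Otherwise the next run requires $\ell+\delta+\gamma\ge1/2$, and the module is high.

Consider type $B$. If the slot $-$ after the first run holds a small job, then the next run requires $\ell+1/2-\gamma\le1/2+r$, and the module is low. If it holds a large job, then $\ell+1/2+\delta-1\ge0$, and the module is high. In this case the slot $+$ must also hold a large job, since otherwise the last run would begin at level at most $\ell-1/2+\delta<1/2$.

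Over a module, the level changes by an integer plus a remainder. The remainder is the total excess, minus $\gamma$ if the module is padded, so it lies in $[-\gamma,\delta]$. If the module is followed by another module, then both begin in $[0,1-\eps]$, and so the integer is $0$. It follows that the two modules are both low or both high. It also follows that the remainders of the first $T-1$ modules of a section sum to more than $-1$. All $T$ remainders then sum to at least $-2$, which is the last claim.
\end{proof}

\begin{lemma}\label{lem:sno}
Set a variable to true if the modules of its block are low. Then each clause has exactly one true variable.
\end{lemma}

\begin{proof}
Let $a_i$ be the number of true variables in clause $i$. For a group $g$ of this clause, let $n_g=a_i$ if it has type $A$, and $n_g=3-a_i$ otherwise. By Lemma~\ref{lem:slanes}, the three sections of the group contain at most $T(6p+3-n_g)$ small $x$-jobs, and these have total excess at least $3T\gamma\rho_g-6$.

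Fix $k\in\{1,\dots,G\}$. Let $H$ be the sum of $\max\{\xi-\alpha_k,0\}$ over the excesses $\xi$ of all small $x$-jobs. The list of jobs and~\eqref{eq:order} give
\[
H=\sum_{g\ge k}\bigl(3T\gamma\rho_g-\alpha_kT(6p+3-c_g)\bigr).
\]
On the other hand, the jobs placed in the sections of the groups $g\ge k$ show that
\[
H\ge\sum_{g\ge k}\bigl(3T\gamma\rho_g-6-\alpha_kT(6p+3-n_g)\bigr).
\]
Hence $\alpha_kT\sum_{g\ge k}(n_g-c_g)\le6G$. Since $\alpha_kT\ge T/(2L)=7G$ and the sum is an integer, we conclude that
\[
\sum_{g\ge k}(n_g-c_g)\le0 .
\]
For the four groups of clause $i$, the terms $n_g-c_g$ are $a_i-1,\ 1-a_i,\ 1-a_i,\ a_i-1$, which sum to zero. So $k=4i$ gives $a_i\le1$, and $k=4i-2$ gives $a_i\ge1$.
\end{proof}

\begin{theorem}\label{thm:slated}
Unless {\rm P${}={}$NP}, there is no polynomial-time $\rho$-approximation for the slated stock size problem for any constant $\rho<3/2$. This holds even if all numbers are polynomially bounded and $Y$ contains only two distinct values.
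\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:syes} and~\ref{lem:sno}, it is NP-hard to distinguish $\OPT\le1+3\delta$ from $\OPT>3/2-\eps$. The ratio of these two bounds tends to $3/2$ as $K$ grows.
\end{proof}

\section{Tight LP Rounding}\label{sec:round}

Let $(z_{ij})$ be an $n\times n$ doubly stochastic matrix, and let $z_j=\sum_iz_{ij}x_i$ be the fractional amount placed in position $j$. We want a permutation whose prefix sums stay close to those of $z_1,\dots,z_n$.

\subsection{Transformation}

Let $f_0$ be the nonincreasing step function on $[0,n)$ that equals $x_i$ on $[i-1,i)$. For $k=1,\dots,n$, we choose $a_k\in[0,n-k]$ such that
\begin{equation}\label{eq:window}
\int_{a_k}^{a_k+1}f_{k-1}=z_k ,
\end{equation}
and we cut this window out. That is, we define $f_k$ on $[0,n-k)$ by $f_k(s)=f_{k-1}(s)$ for $s<a_k$, and $f_k(s)=f_{k-1}(s+1)$ for $s\ge a_k$. The function $f_k$ is again nonincreasing.

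\begin{lemma}\label{lem:window}
The numbers $a_1,\dots,a_n$ exist and can be computed in polynomial time.
\end{lemma}

\begin{proof}
We maintain the invariant that
\[
\sum_{j\in S}z_j\le\int_0^{|S|}f_k\qquad\text{for all }S\subseteq\{k+1,\dots,n\},
\]
with equality for the whole set. It holds for $k=0$ because the matrix is doubly stochastic.

Suppose that it holds for $k-1$. Applied to $\{k\}$ and to $\{k+1,\dots,n\}$, it shows that $z_k$ lies between the integrals of $f_{k-1}$ over its last and its first unit interval. So $a_k$ exists by continuity. Now let $S\subseteq\{k+1,\dots,n\}$. If $|S|<a_k$, then $\int_0^{|S|}f_k=\int_0^{|S|}f_{k-1}$, and we use the invariant for $S$. Otherwise $\int_0^{|S|}f_k=\int_0^{|S|+1}f_{k-1}-z_k$, and we use the invariant for $S\cup\{k\}$.

The left side of~\eqref{eq:window} is piecewise linear in $a_k$, with $O(n)$ pieces and integer slopes of absolute value at most $x_1$. We take the smallest solution. Starting from a common denominator of the $z_j$, each step then multiplies the common denominator by at most $x_1$. So all numbers have polynomial length.
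\end{proof}

\subsection{Rounding}

Since $a_n=0$, the fractional parts of $a_1,\dots,a_n$ cut $[0,1]$ into at most $n$ intervals. Let $(\theta_1,\theta_2)$ be a longest one, and let $\theta$ be its midpoint. The window $[a_k,a_k+1)$ contains exactly one point $s_k$ of $\theta+\Z$. We place a station of size $r_k=f_{k-1}(s_k)$ in position $k$.

\begin{lemma}\label{lem:error}
The sequence $r_1,\dots,r_n$ is a permutation of the stations, and for $0\le k\le n$,
\[
(\theta_2-1)(x_1-x_n)\ \le\ \sum_{j\le k}(r_j-z_j)\ \le\ \theta_1(x_1-x_n).
\]
\end{lemma}

\begin{proof}
The values of $f_0$ at the points of $\theta+\Z$ are exactly the stations. Cutting out a window removes one such point and shifts the later ones by an integer. So the values of $f_k$ at the points of $\theta+\Z$ are exactly the stations not yet used after step $k$. This proves the first claim, and it shows that
\[
\sum_{j\le k}(r_j-z_j)=\int_0^{n-k}f_k-\sum_{i=0}^{n-k-1}f_k(\theta+i).
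\]
Write $f_k$ as a constant plus $\sum_b w_b\mathbf 1_{[0,b)}$, where $b$ ranges over its jump points. Then $w_b\ge0$ and $\sum_bw_b\le x_1-x_n$. The constant contributes nothing to the right side. If $\{b\}$ denotes the fractional part of $b$, then $\mathbf 1_{[0,b)}$ contributes $\{b\}$ if $\{b\}<\theta$, and $\{b\}-1$ if $\{b\}>\theta$.

By induction on $k$, every jump point is an integer or is congruent to some $a_j$ modulo $1$. Hence $\{b\}\le\theta_1$ or $\{b\}\ge\theta_2$. Each contribution therefore lies in $[\theta_2-1,\theta_1]$. Since this interval contains $0$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:round}
For the gasoline problem, a permutation of value at most
\[
\eta+\Bigl(1-\frac1n\Bigr)(x_1-x_n)\ \le\ \Bigl(2-\frac1n\Bigr)\OPT
\]
can be found in polynomial time. For every $n\ge2$, there is an instance with $x_1>x_n$ for which the left side equals $\OPT$.
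\end{theorem}

\begin{proof}
We round an optimal solution of the linear program. By Lemma~\ref{lem:error}, the changes in all prefix sums lie in a common interval of length $(1-(\theta_2-\theta_1))(x_1-x_n)$. Since $\theta_2-\theta_1\ge1/n$, we obtain the bound on the left. The inequality follows from $\eta\le\OPT$ and $x_1\le\OPT$.

For tightness we use an example from~\cite{NRS}: one station of size $n+1$, another $n-1$ stations of size $1$, and roads of length $2$. Here $\eta=2$, $x_1-x_n=n$ and $\OPT=n+1$.
\end{proof}

For the slated stock size problem, we can apply Lemma~\ref{lem:error} separately to the $x$-slots and the $y$-slots. The value then exceeds that of the linear program by at most
\[
\Bigl(1-\frac1{|X|}\Bigr)(\max X-\min X)+\Bigl(1-\frac1{|Y|}\Bigr)(\max Y-\min Y).
\]

\section{Conclusions}

Assuming P${}\ne{}$NP, the approximation threshold lies between $4/3$ and $2$ for the gasoline problem, and between $3/2$ and $3$ for the slated stock size problem. We have not closed either gap. By the example in Theorem~\ref{thm:round}, an algorithm for the gasoline problem with a constant ratio below $2$ needs a stronger lower bound than $\max\{\eta,\mu_x\}$. We conjecture that such an algorithm exists and that the true threshold is $4/3$.

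\begin{thebibliography}{9}

\bibitem{BJ} M.~Beiglb\"ock and N.~Juillet. On a problem of optimal transport under marginal martingale constraints. \emph{Annals of Probability}, 44(1):42--106, 2016.

\bibitem{CK} C.~Chekuri and S.~Khanna. On multidimensional packing problems. \emph{SIAM Journal on Computing}, 33(4):837--851, 2004.

\bibitem{KKRW} H.~Kellerer, V.~Kotov, F.~Rendl and G.~J. Woeginger. The stock size problem. \emph{Operations Research}, 46(3):S1--S12, 1998.

\bibitem{Lov} L.~Lov\'asz. \emph{Combinatorial Problems and Exercises}. North-Holland, 1979.

\bibitem{NRS} A.~Newman, H.~R\"oglin and J.~Seif. The alternating stock size problem and the gasoline puzzle. In \emph{Proceedings of the 24th European Symposium on Algorithms}, pages 71:1--71:16, 2016. arXiv:1511.09259.

\bibitem{NANR} H.~Nikoleit, A.~Anand, A.~M. Naredla and H.~R\"oglin. The art of being difficult: Combining human and AI strengths to find adversarial instances for heuristics. arXiv:2601.16849, 2026.

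\bibitem{Sch} T.~J. Schaefer. The complexity of satisfiability problems. In \emph{Proceedings of the 10th ACM Symposium on Theory of Computing}, pages 216--226, 1978.

\bibitem{Zuc} D.~Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. \emph{Theory of Computing}, 3:103--128, 2007.

\end{thebibliography}

\end{document}
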